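\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Ex{{\mathbb E}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\tu{\tilde u}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Near Triple Arrays with Any Number of Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gordeev, Markstr\"om and \"Ohman proved that near triple arrays with three rows and at least six columns exist on any number of symbols, and Chen, Yue and Zhang settled the case of four rows.
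We treat every number of rows: there is an absolute constant $C$ such that an $r \times c$ near triple array on $v$ symbols exists whenever $c \leq v \leq rc$ and $v \geq Cr^3\log^5 r$.
In particular, for each $r$ only finitely many pairs $(c,v)$ are exceptional.
It was conjectured that $c \geq r(r-1)$ always suffices.
We observe that a known result on configurations refutes this unless $r$ or $r-2$ is a square.
\end{abstract}

\section{Introduction}\label{sec:intro}

Row-column designs serve to remove the effects of two nuisance factors from an experiment, and an especially well balanced class of them goes back to Agrawal~\cite{Agrawal}.
A \emph{triple array} is an $r \times c$ array on $v$ equally frequent symbols, with no repetition in a row or column, in which each of the following numbers is constant:
\begin{enumerate}
\item[(RC)] the number of symbols shared by a row and a column,
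\item[(RR)] the number of symbols shared by two rows,
\item[(CC)] the number of symbols shared by two columns.
\end{enumerate}

Few parameter sets satisfy the resulting divisibility conditions.
Gordeev, Markstr\"om and \"Ohman~\cite{GMO} therefore introduced \emph{near triple arrays}, in which these three numbers and the replication number may each take two consecutive values.
They proved that $(3 \times c, v)$-near triple arrays exist for all $v \geq c \geq 6$ \cite[Theorem~5.10]{GMO}, and conjectured that $(r \times c, v)$-near triple arrays exist for all $v \geq c \geq r(r-1)$ \cite[Conjecture~9.2]{GMO}.
Chen, Yue and Zhang~\cite{CYZ} determined all parameters of near triple arrays with four rows, which confirms the conjecture for $r=4$.

For general $r$ and large $c$, the constructions in these two papers reach only special values of $v$.
Examples are $v \geq rc - c/2$ in~\cite{GMO}, and $v \leq c+2$ and $v = rc/(r-1)$ in~\cite{CYZ}.
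To our knowledge, it was not known for any $r \geq 5$ whether all numbers of symbols are possible once $c$ is large.

In the present paper we prove this for every $r$, with a polynomial bound.
Our main result, Theorem~\ref{thm:main}, states that an $(r \times c, v)$-near triple array exists whenever $c \leq v \leq rc$ and
\[
v \geq Cr^3\log^5 r,
\]
where $C$ is an absolute constant.
Thus $c \geq Cr^3\log^5 r$ suffices for every number of symbols, and $c \geq r^2\log^6 r$ suffices for all but a proportion $O(1/\log r)$ of the values of $v$.
The conjectured bound $r(r-1)$ is false for $r=5$ and for almost all larger $r$, as follows from a known result on symmetric configurations.
We do not determine the order of the true threshold for $c$, which lies between $r^2$ and $r^3\log^5 r$.

As in the proof for three rows, we concatenate smaller arrays.
However, our pieces satisfy only the conditions on~(RC) and~(CC), and their rows may be far from balanced.
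One piece, built inside a projective plane, corrects the number of symbols modulo $r$.
Randomly chosen cyclic pieces with suitable multiplicities balance the rows approximately, and local exchanges remove the remaining error.
Correcting an approximate design by such exchanges is an idea that goes back to Graver and Jurkat~\cite{GJ} and Wilson~\cite{Wilson}.
Block designs of polynomial size with unbounded block size were shown to exist by Kuperberg, Lovett and Peled~\cite{KLP}.
We do not use their theorem, since our blocks must also be arranged in columns.

\subsection{Overview}
Section~\ref{sec:defs} fixes notation.
The pieces are constructed in Section~\ref{sec:constr}, and the tools for balancing the rows are developed in Section~\ref{sec:rows}.
Section~\ref{sec:exist} contains the main theorem and the counterexamples to the conjectured bound.
Section~\ref{sec:concl} discusses what remains open.

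\section{Definitions and basic properties}\label{sec:defs}

A row-column design is \emph{binary} if no symbol is repeated in a row or column.
As in~\cite{GMO}, every symbol is used, so $v \leq rc$.
The following is equivalent to the original definition by~\cite[Proposition~2.6]{GMO}.

\begin{definition}
An $(r \times c, v)$-near triple array is a binary $r \times c$ design on $v$ symbols in which the number of occurrences of a symbol, and each of the numbers (RC), (RR) and (CC), takes at most two consecutive values.
\end{definition}

We index the rows by $\Z_r$ and assume $r \geq 4$ until Section~\ref{sec:exist}.
The \emph{block} of a symbol is the set of rows containing it, and the multiset of all blocks is the \emph{row design}.
Note that the number of symbols shared by row $i$ and a column is the number of symbols in that column whose block contains $i$.
We write unions of multisets additively.
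Throughout, $k$ and $k^*$ are integers between $1$ and $r$ with $|k - k^*| = 1$.

\begin{definition}
A multiset of subsets of $\Z_r$ of sizes $k$ and $k^*$ is \emph{realizable} if it is the row design of a binary design in which any row and column share $k$ or $k^*$ symbols and any two columns share at most one symbol.
\end{definition}

For a multiset $\cB$, let $\gamma(\cB)$ be the function on unordered pairs of rows that counts the blocks containing each pair.
The \emph{degree} at $x$ of a function $E$ on pairs is $\sum_{y \neq x} E(xy)$.

\begin{lemma}\label{lm:concat}
A sum of realizable multisets is realizable.
If $\cB$ is realizable and $\gamma(\cB)$ takes at most two consecutive values, then $\cB$ is the row design of a near triple array.
\end{lemma}
\begin{proof}
For the first claim, concatenate realizations on disjoint sets of symbols.
The second claim is immediate from the definitions.
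\end{proof}

\begin{lemma}\label{lm:target}
If the degrees of $\gamma(\cB)$ differ by at most one, then some integer function on pairs has the same degrees and takes at most two consecutive values.
\end{lemma}
\begin{proof}
Subtract an integer constant from $\gamma(\cB)$ so that all degrees lie in $[0,r-1]$.
Their sum is even, say $2h$.
Among the simple graphs on $\Z_r$ with $h$ edges, one minimizing the sum of squared degrees has degrees differing by at most one.
After relabelling its vertices it has the required degrees, and we add the constant back.
\end{proof}

Logarithms are natural and implied constants are absolute.
We use Azuma's inequality, Hoeffding's inequality (which also holds for sampling without replacement~\cite{Hoeffding}), and the following three facts.
\begin{itemize}
\item \emph{Bernstein's inequality.} A sum of independent centred variables, bounded in absolute value by $R$ and of total variance $\nu$, exceeds $t$ in absolute value with probability at most $2\exp(-t^2/(2\nu + 2Rt/3))$.
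\item \emph{The matrix Chernoff bound}~\cite{Tropp}. Let $\Sigma$ be a sum of independent positive semidefinite $n \times n$ matrices of norm at most $R$, and let $\mu = \lambda_{\min}(\Ex\Sigma)$. Then $\lambda_{\min}(\Sigma) \leq \mu/2$ with probability at most $n\exp(-\mu/(8R))$.
\item If a sum of independent Bernoulli variables has an integer mean, then the mean is a most likely value~\cite{Darroch}.
\end{itemize}

\section{Constructions}\label{sec:constr}

\subsection{Constructions from regular families}

A \emph{regular family} is a family $(B_x)_{x \in \Z_r}$ of subsets of $\Z_r$ of equal size that covers all rows equally often.
An example is the \emph{orbit} $\cO(B) := (B+x)_{x \in \Z_r}$ of any set $B$.
The next lemma extends the idea of the direct constructions in \cite[Lemma~5.12]{GMO} and \cite[Lemma~2.16]{CYZ}, where the blocks have size $r-1$.
We reduce modulo an auxiliary prime, as Erd\H{o}s and Tur\'an~\cite{ET} did for Sidon sets.

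\begin{lemma}\label{lm:lift}
Let $\cB = (B_x)$ be a regular family of $k$-sets.
\begin{enumerate}[(a)]
\item If $w \geq 4r$, then $w\cB$ is realizable.
\item Let $\cB^* = (B^*_x)$ be a regular family of $k^*$-sets such that, for each $x$, one of $B_x$ and $B^*_x$ contains the other. If $w, w^* \geq 0$ and $w + w^* \geq 4r$, then $w\cB + w^*\cB^*$ is realizable.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) put $w^* = 0$, and in (b) assume by symmetry that $k^* = k+1$.
By K\H{o}nig's theorem there are permutations $\pi_0, \dots, \pi_{k-1}$ of $\Z_r$ with $B_x = \{\pi_0(x), \dots, \pi_{k-1}(x)\}$.
In (b), regularity gives $B^*_x \setminus B_x = \{\pi_k(x)\}$ for a further permutation $\pi_k$.

Let $q = w + w^*$ and choose a prime $r \leq p < 2r$.
For $0 \leq x,t < r$, let $a(x,t)$ be the least non-negative residue of $xt$ modulo $p$.
The symbols are the elements of $\Z_r \times \Z_q$.
Take a column $(t,y)$ for all $0 \leq t < k$ and $y \in \Z_q$, and a column $(k,y)$ for $w^*$ values of $y$.
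For each $x$, put the symbol $(x, y + a(x,t))$ in row $\pi_t(x)$ of column $(t,y)$.

The design is binary and has the required row design.
Each column has one symbol with block $B_x$ or $B_x^*$ for every $x$.
So it shares exactly $k$ symbols with every row in (a), and $k$ or $k+1$ symbols in (b).
If columns $(t,y)$ and $(t',y')$ share two symbols, with first coordinates $x \neq x'$, then $q$ divides
\[
a(x,t) - a(x,t') - a(x',t) + a(x',t').
\]
This integer has absolute value less than $2p < q$, so it is zero.
Hence $p$ divides $(x-x')(t-t')$, which gives $t = t'$ and then $y = y'$.
\end{proof}

\subsection{Constructions from intervals}

In Lemma~\ref{lm:lift} the number of blocks of each size is a multiple of $r$.
To reach the other residues, we need incidence graphs whose perfect matchings survive some deletions.
We obtain them from random sets with small character sums, following Alon and Roichman~\cite{AR}.

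\begin{lemma}\label{lm:match}
There are an integer $32 \leq K = O(\log r)$, a prime $p$ with $(K+4)r < p \leq 2(K+4)r$, and disjoint $K$-sets $U_x \subseteq \F_p \setminus \{0\}$, $x \in \Z_r$, with the following property.
For any $x$ and any $K$-set $M \subseteq \F_p$, let $G$ be the incidence graph between the points of $U_x \times \F_p$ and the lines of $\F_p^2$ with slope in $M$.
Then every induced subgraph of $G$ with equal sides and minimum degree at least $K-3$ has a perfect matching.
\end{lemma}
\begin{proof}
Let $\zeta$ be a primitive complex $p$-th root of unity, and choose the disjoint sets $U_x$ uniformly at random.
By Hoeffding's inequality, for given $x$ and $h \in \F_p \setminus \{0\}$, the bound $|\sum_{\xi \in U_x} \zeta^{h\xi}| \leq K/32$ fails with probability $\exp(-\Omega(K))$ when $K$ is large.
There are $O(Kr^2)$ pairs $(x,h)$, so we can satisfy all these bounds with $K = O(\log r)$.

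The graph $G$ is $K$-regular with $Kp$ vertices on each side.
Fourier transformation in the second coordinate of a point and in the intercept of a line splits its incidence matrix into the matrices $A_h = (\zeta^{hm\xi})_{m \in M, \xi \in U_x}$, $h \in \F_p$.
Here $A_0$ has rank one.
For $h \neq 0$, the absolute row sums of $A_hA_h^*$ are at most $K + K^2/32 \leq K^2/16$.
So the second singular value of the incidence matrix is at most $K/4$.

Suppose that a subgraph as in the statement has no perfect matching.
By Hall's theorem, some set $S$ on one side has a neighbourhood $T$ with $|T| < |S|$.
We may assume $|T| \leq Kp/2$, since otherwise we can replace $S$ by the complement of $T$ in its side.
Counting the edges between $S$ and $T$ with the expander mixing lemma gives
\[
(K-3)|S| \leq \frac{|S||T|}{p} + \frac{K}{4}\sqrt{|S||T|} \leq \frac{3K}{4}|S|,
\]
a contradiction.
\end{proof}

Fix $K$, $p$ and the sets $U_x$, and put
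\[
Q := Kp - 3r = O(r\log^2 r).
\]
An \emph{interval} of length $\ell \leq r$ with \emph{start} $x$ is the set $\{x, \dots, x+\ell-1\} \subseteq \Z_r$; when $\ell = r$, the start is part of the data.
Let $I := \{0, \dots, k-1\}$.

\begin{lemma}\label{lm:intervals}
Let $k \geq 2$.
Let $\cS$ be a multiset of at most $2r$ intervals of lengths $k$ and $k^*$, at most $r$ of them of length $k^*$, that covers all rows equally often.
Then $\cS + Q\,\cO(I)$ is realizable.
\end{lemma}
\begin{proof}
We take one symbol for each interval, and call it \emph{ordinary} if the length is $k$ and \emph{exceptional} otherwise.
Let the exceptional symbols be $1, \dots, \rho$, with starts $x_1, \dots, x_\rho$, and put $\varepsilon = k^* - k$.
Every row lies in the same number $c'$ of intervals, where $kQ \leq c' \leq kQ + 2r$.
We say that a symbol with start $x$ and length $\ell$ has \emph{offset} $o$ in row $x+o$, for $0 \leq o < \ell$.
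We first assign an offset to every cell of an $r \times c'$ array and place the exceptional symbols, and then we place the ordinary symbols.

\emph{Shapes of columns.}
Write $\delta_z$ for the indicator function of $z \in \Z_r$, and put $\nabla f(i) := f(i+k) - f(i)$.
In a column of \emph{shape} $(t,Y)$, where $Y \subseteq \Z_r$, the cell in row $i$ has offset $t - 1_Y(i)$, and hence start $i - t + 1_Y(i)$.
We call $t$ the \emph{class} of the column.
Suppose that all its symbols are ordinary.
If $Y = \emptyset$, their blocks form $\cO(I)$.
Each $i \in Y$ shifts one interval, which loses row $i-t$ and gains row $i-t+k$.
Thus the column shares
\begin{equation}\label{eq:cover}
k - \nabla 1_Y(j)
\end{equation}
symbols with row $j-t+k$.

The exceptional symbol $l$ will occur in one column of each class $t$, where $0 \leq t \leq k$ if $\varepsilon = 1$, and $1 \leq t \leq k-1$ if $\varepsilon = -1$.
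Its row will be $i_l := x_l + t$ in the first case and $i_l := x_l + t - 1$ in the second, so it occurs once in every row of its interval.
For $z$ in the coset $i_l + \langle k \rangle$ of $\Z_r$, let $P = \{i_l + k, i_l + 2k, \dots, z\}$, with $P = \emptyset$ if $z = i_l$.
Put $Y_l(z) := P$ if $\varepsilon = 1$, and $Y_l(z) := \Z_r \setminus P$ if $\varepsilon = -1$.
Then
\begin{equation}\label{eq:run}
\nabla 1_{Y_l(z)} = \varepsilon(\delta_{i_l} - \delta_z),
\end{equation}
and in a column of shape $(t, Y_l(z))$ the cell in row $i_l$ has start $x_l$.
Placing the symbol $l$ there adds $\varepsilon\delta_{i_l}(j)$ to~\eqref{eq:cover}.
The result is $k + \varepsilon\delta_z(j) \in \{k,k^*\}$, as required.

\emph{Choice of the shapes.}
Let $N(x)$ be the number of symbols with start $x$.
As all rows are covered equally often, equally many intervals start at $x+k$ and end at $x+k-1$.
This means that $\nabla N = \sum_l (\delta_{x_l + \varepsilon} - \delta_{x_l})$.

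Let $1 \leq t \leq k-1$.
The number of symbols with offset less than $t$ in row $i$ is $N_t(i) := \sum_{o=0}^{t-1} N(i-o)$, which lies between $tQ$ and $tQ + 2r$.
By telescoping,
\[
\nabla N_t = \varepsilon \sum_l (\delta_{i_l} - \delta_{i_l - t}).
\]
The left hand side sums to zero on each coset of $\langle k \rangle$.
So the elements $i_l - t$ can be reordered as $z_1, \dots, z_\rho$ with $z_l \in i_l + \langle k \rangle$.
By~\eqref{eq:run}, the integer function
\[
h_t := N_t - (tQ - r) - \sum_l 1_{Y_l(z_l)}
\]
satisfies $\nabla h_t = 0$, and its values lie in $[0,3r]$.
The \emph{special} columns of class $t$ are the following:
\begin{itemize}
\item for each $l$, a column of shape $(t, Y_l(z_l))$ containing the symbol $l$;
\item for $1 \leq j \leq 3r$, a column of shape $(t, \{i : h_t(i) \geq j\})$ with no exceptional symbol. For these columns~\eqref{eq:cover} equals $k$.
\end{itemize}
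If $\varepsilon = 1$, we also take, for each $l$, special columns of shapes $(0,\emptyset)$ and $(k, \Z_r \setminus \{x_l + k\})$ containing the symbol $l$.
These two sets avoid the respective row $i_l$ and satisfy~\eqref{eq:run} with $z = x_l$, so the count above applies to them too.

Finally we add \emph{plain} columns, of shapes $(t,\emptyset)$ with $0 \leq t \leq k-1$ and with no exceptional symbol.
We add enough of them that class $0$ has $Q - r$ columns, classes $1, \dots, k-2$ have $Q$ columns each, and there are $c'$ columns in total.
Every class has at most $4r$ special columns, and every class $t \leq k-1$ has between $Q - 4r$ and $Q + 3r$ plain columns.

For $1 \leq t \leq k-1$, the number of cells in row $i$ with offset less than $t$ is
\[
(tQ - r) + \sum_l 1_{Y_l(z_l)}(i) + h_t(i) = N_t(i).
\]
So every row has the right number of cells of each offset up to $k-2$.
The cells of offset $k$ are exactly those required by the exceptional symbols.
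Since the row has $c'$ cells, the number with offset $k-1$ is right as well.
Therefore:
\begin{itemize}
\item[$(*)$] for every $x$ and $0 \leq o < k$, the number of unfilled cells with start $x$ in row $x+o$ equals the number of ordinary symbols with start $x$.
\end{itemize}

\emph{Placing the ordinary symbols.}
We identify the symbols with distinct points, and the columns with distinct lines, of the projective plane over $\F_p$, with affine coordinates $(\xi,\eta)$.
A symbol will only be placed in columns incident with it, so two columns will share at most one symbol.

Choose disjoint $K$-sets of slopes $M_0, \dots, M_{k-1}$ and $4r$ further slopes $m_1, \dots, m_{4r}$.
The plain columns of class $t$ are the lines with slope in $M_t$, except for at most $7r$ lines, which we take to have the same slope.
The ordinary symbols with start $x$ are the points of $U_x \times \F_p$, except for at most $3r$ points, which we take to have the same first coordinate.
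Fix two other elements $\xi_x^0, \xi_x^1$ of $U_x$.
Number the special columns in each class so that the one containing the symbol $l$ has number $l$.
Special column number $l$ of class $t$ is the line $\eta = m_l\xi + t$, and the exceptional symbol $l$ is the point at infinity of slope $m_l$.

In a special column of shape $(t,Y)$, an unfilled cell in row $i$ with start $x$ receives the point of the column with first coordinate $\xi_x^{1_Y(i)}$.
Two cells of one column with the same start have different values of $1_Y$, so they receive different symbols.
Two cells of one row with the same start and the same value of $1_Y$ lie in columns of the same class.
These lines meet only at $\xi = 0$, so again the symbols are different.

Now fix $x$ and $0 \leq o < k$.
By $(*)$, there are as many plain columns of class $o$ as there are ordinary symbols with start $x$ not yet used in row $x+o$.
Their incidence graph arises from the graph in Lemma~\ref{lm:match} by deleting lines of one slope and points with at most three first coordinates.
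It thus has minimum degree at least $K-3$, and so has a perfect matching.
We fill row $x+o$ of these columns according to the matching.

Every symbol now occurs exactly once in each row of its interval.
The symbols of a plain column have different starts, so the design is binary.
\end{proof}

\section{Row designs}\label{sec:rows}

In this section $2 \leq k \leq r-2$ and $\kappa := \min(k, r-k)$.
Let $V$ be the space of real functions on pairs with all degrees zero, so $\dim V = r(r-3)/2$.
Let $V_0$ be the subspace of translation invariant functions.
We view an element of $V_0$ as an even function $\theta$ of the difference $d \in \Z_r$, with $\theta(0) = 0$ and $\sum_d \theta(d) = 0$, and we use the inner product $\sum_d \theta(d)\theta'(d)$.

When $\gamma(\cB)$ is translation invariant, let $u(\cB) \in V_0$ be $\gamma(\cB)$ minus its average value.
For a set $B$, write $u(B) := u(\cO(B))$, so that
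\[
u(B)(d) = |B \cap (B+d)| - \frac{|B|(|B|-1)}{r-1} \qquad (d \neq 0).
\]
Complementing all blocks of a regular family changes $\gamma$ by a constant.
In particular $u(B) = u(\Z_r \setminus B)$, and $\|u(B)\|_\infty \leq \kappa$ if $|B| = k$.

\subsection{Approximate balance}

\begin{lemma}\label{lm:random}
Let $B$ be a uniformly random $k$-subset of $\Z_r$ and let $\theta \in V_0$.
\begin{enumerate}[(a)]
\item We have $\Ex\,u(B) = 0$ and $\Ex\langle u(B),\theta\rangle^2 = \sigma^2\|\theta\|_2^2$, where
\[
\sigma^2 := \frac{2k(k-1)(r-k)(r-k-1)}{(r-1)(r-2)(r-3)}.
\]
This holds for all $0 \leq k \leq r$, and $\sigma^2 = \Theta(\kappa^2/r)$ for $2 \leq k \leq r-2$.
\item With probability at least $1 - r^{-20}$, we have $|\langle u(B),\theta\rangle| = O(\kappa\log r)\|\theta\|_\infty$.
\item With probability at least $1 - r^{-19}$, we have $\|u(B)\|_2 = O(\kappa\log r)$.
\end{enumerate}
\end{lemma}
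\begin{proof}
Note that $\langle u(B),\theta\rangle = \sum_{x,y \in B}\theta(x-y)$, which has mean zero.
Let $p_j$ be the probability that $B$ contains $j$ given rows, and let $S = \frac r2\|\theta\|_2^2$ be the sum of $\theta^2$ over all pairs of rows.
Since all degrees of $\theta$ vanish, the sums of $\theta(P)\theta(P')$ over pairs $P,P'$ with $|P \cup P'| = 2, 3, 4$ are $S$, $-2S$ and $S$, respectively.
So the second moment is $4(p_2 - 2p_3 + p_4)S$, which gives (a).

For (b), we may assume $k = \kappa \leq r/2$ and $\|\theta\|_\infty = 1$.
Reveal the elements $x_1, \dots, x_k$ of $B$ in random order, and put
\[
f_j(y) = \sum_{i \leq j}\theta(y - x_i), \qquad T_j = \sum_{i \leq j} f_j(x_i).
\]
Then $T_k = \langle u(B),\theta\rangle$ and $T_{j+1} = T_j + 2f_j(x_{j+1})$.
By Hoeffding's inequality there is $A = O(\sqrt{k\log r})$ such that, with probability at least $1 - r^{-21}$, we have $\|f_j\|_\infty \leq A$ for all $j$.
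As $f_j$ sums to zero, the conditional mean of $f_j(x_{j+1})$ is $-T_j/(r-j)$.
Hence $T_j/((r-j)(r-j-1))$ is a martingale.
If we stop it as soon as $\|f_j\|_\infty > A$, its increments are $O(A/r^2)$.
Azuma's inequality now gives $|T_k| = O(A\sqrt{k\log r})$ with the required probability.

Each of the $r$ Fourier coefficients of $u(B)$ has the form $\langle u(B),\theta\rangle$ with $\theta \in V_0$ and $\|\theta\|_\infty \leq 2$.
So (c) follows from (b) and Parseval's identity.
\end{proof}

By (a), each coordinate of $u(B)$ has variance at most $\sigma^2$.
We next cancel a translation invariant error with orbits whose multiplicities are large enough for Lemma~\ref{lm:lift}.

\begin{lemma}\label{lm:weights}
There is an absolute constant $C_1 \geq 3$ with the following property.
Let $E \in V_0$ and let $W$ be an integer with
\[
W \geq C_1r^2\log^3 r \quad\text{and}\quad W \geq C_1\frac{r\log r}{\kappa}\|E\|_\infty.
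\]
Then there are $k$-sets $B_j$ and integers $w_j \geq 4r$ with $\sum_j w_j = W$ and
\[
\Big\|E + \sum_j w_ju(B_j)\Big\|_\infty \leq C_1r\log^2 r.
\]
\end{lemma}
\begin{proof}
Put $\tu(B) = (u(B),\sigma) \in V_0 \oplus \mathbb R$.
We first find real weights $w_j \geq 4r$ with
\begin{equation}\label{eq:real}
\sum_j w_j\tu(B_j) = (-E, \sigma W).
\end{equation}
By Lemma~\ref{lm:random}(a), every $y \in V_0 \oplus \mathbb R$ satisfies
\begin{equation}\label{eq:frame}
\Ex\big[\langle \tu(B),y\rangle\,\tu(B)\big] = \sigma^2y.
\end{equation}
If $r$ is bounded, give every $k$-set $B$ the weight $(W - \langle u(B),E\rangle/\sigma^2)/\binom rk$.
This solves~\eqref{eq:real}, and for large $C_1$ any rounding that preserves the sum proves the lemma.

So let $L$ be a large constant, let $r$ and $C_1$ be large in terms of $L$, and put $m = \lceil Lr\log^3 r\rceil$.
The implied constants below do not depend on $L$.
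Choose $B_1, \dots, B_{2m}$ independently and uniformly, and write $u_j = u(B_j)$ and $\tu_j = \tu(B_j)$.
When a concentration inequality needs a bound from Lemma~\ref{lm:random}(b) or (c), we replace the summands violating that bound by zero.
With probability $1 - o(1)$ no summand is replaced.
The effect on expectations is negligible, since a violation has probability $O(r^{-19})$ and $\|\tu(B)\|_2 = O(r\sigma)$ for all $B$.

By Lemma~\ref{lm:random}(c), the matrix Chernoff bound and Bernstein's inequality, with probability $1 - o(1)$ we have $\|\tu_j\|_2 = O(\sigma\sqrt r\log r)$ for all $j \leq m$, and
\[
\Sigma := \sum_{j \leq m}\tu_j\tu_j^{T} \succeq \frac{m\sigma^2}{3}\,\mathrm{Id}, \qquad \Big\|\sum_{j \leq m}u_j\Big\|_\infty = O(\sqrt L\,\kappa\log^2 r).
\]
Condition on such $B_1, \dots, B_m$, and give each of them the provisional weight $W/(2m)$.
What remains of the right hand side of~\eqref{eq:real} is $y = (-E', \sigma W/2)$, where
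\[
E' = E + \frac{W}{2m}\sum_{j \leq m}u_j, \qquad \|E'\|_\infty = O\Big(\frac{W\kappa}{\sqrt L\,r\log r}\Big).
\]
For $i > m$ put $w_i = \langle \tu_i,y\rangle/(m\sigma^2)$.
By Lemma~\ref{lm:random}(b), with probability $1 - o(1)$ all these weights are $(1 + O(L^{-1/2}))W/(2m)$.

The vector $z = y - \sum_{i>m}w_i\tu_i$ has mean zero by~\eqref{eq:frame}.
For $j \leq m$, add $\langle g_j,z\rangle$ to the weight of $B_j$, where $g_j = \Sigma^{-1}\tu_j$.
Since $\sum_{j \leq m}\langle g_j,z\rangle\tu_j = z$, equation~\eqref{eq:real} now holds.
We have $\|g_j\|_2 = O(\sqrt r\log r/(m\sigma))$.
So the independent terms $w_i\langle g_j,\tu_i\rangle$, $i > m$, have absolute value and total variance at most
\[
O\Big(\frac{W}{m}\cdot\frac{1}{L\log r}\Big) \quad\text{and}\quad m\Big(\frac Wm\Big)^2\sigma^2\|g_j\|_2^2 = O\Big(\frac{W^2}{m^2}\cdot\frac{1}{L\log r}\Big),
\]
respectively.
By Bernstein's inequality and a union bound, $|\langle g_j,z\rangle| \leq W/(4m)$ for all $j \leq m$ with probability $1 - o(1)$.
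All weights are then at least $W/(4m) \geq 4r$.
Bernstein's inequality also gives $\sum_{j \leq 2m}u_j(d)^2 = O(m\sigma^2)$ for all $d$, with probability $1 - o(1)$.
Fix sets with all these properties.

Round each weight up or down independently, preserving its mean.
By Hoeffding's inequality, with probability at least $1 - r^{-10}$ every coordinate of $\sum_j w_ju_j$ changes by $O(\sigma\sqrt{m\log r}) = O(\sqrt L\,\kappa\log^2 r)$.
The sum of the rounded weights has the integer mean $W$, so it equals $W$ with probability at least $1/(2m+1) > r^{-10}$.
Some rounding therefore has both properties.
\end{proof}

\subsection{Exact balance}

For distinct rows $a,a',b,b'$, let $\omega(a,a',b,b') \in V$ take the value $1$ on $ab$ and $a'b'$, the value $-1$ on $ab'$ and $a'b$, and $0$ elsewhere.
An \emph{arc} $[a,a']$ of \emph{span} $\alpha$ is a set $\{a, a+1, \dots, a'\}$ with $a' = a + \alpha$ and $0 < \alpha < r$.
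It is \emph{dyadic} if $\alpha \in \{1,2,4,\dots\}$ and $\alpha \leq \max(1, r/8)$.
For an unordered pair $P$ of disjoint arcs $[a,a']$ and $[b,b']$, put $\omega_P := \omega(a,a',b,b')$.
Note that $\omega_P$ is additive under subdivision of either arc.
We call $P$ \emph{dyadic} if both arcs are dyadic.

The next lemma starts from the basis of $V$ dual to the interval cuts, which is familiar from circular decomposable metrics~\cite{CF}.
Allowing longer arcs makes the coefficients small.

\begin{lemma}\label{lm:lattice}
Every integer valued $E \in V$ is an integer combination of the functions $\omega_P$, with $P$ dyadic, in which all coefficients are $O(\|E\|_\infty)$.
\end{lemma}
\begin{proof}
Consider first the $r(r-3)/2$ \emph{unit pairs}, in which both arcs have span one.
Let $P$ consist of $[a,a+1]$ and $[b,b+1]$.
Summation over the pairs of rows inside $\{a+1, \dots, b\}$ gives $-1$ for $\omega_P$, and $0$ for every other unit pair.
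So the unit pairs give a basis of $V$, and integer valued functions have integer coordinates in this basis.

Next we find a real combination with small coefficients.
Write $E(a,a',b,b') = E(ab) + E(a'b') - E(ab') - E(a'b)$.
Since all degrees of $E$ vanish, summation over distinct $a',b' \notin \{a,b\}$ gives
\[
\sum_{a',b'}E(a,a',b,b') = \big((r-2)(r-3) + 2 + 2(r-3)\big)E(ab) = (r-1)(r-2)E(ab).
\]
It follows that
\[
E = \frac{1}{8(r-1)(r-2)}\sum E(a,a',b,b')\,\omega(a,a',b,b'),
\]
where the sum is over all ordered quadruples of distinct rows.
Up to sign, four given rows support three functions $\omega$.
Two of them come from pairs of disjoint arcs, and the third is their difference.
Thus $E$ is a combination of the functions $\omega_P$ with coefficients $O(\|E\|_\infty/r^2)$.

Subdivide every arc greedily into dyadic arcs, starting from its first row and taking the longest possible arc each time.
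No span is used more than $16$ times in one subdivision, so a given dyadic arc occurs in the subdivisions of at most $16r$ arcs.
We obtain $E$ as a real combination over dyadic pairs with coefficients $O(\|E\|_\infty)$.

Finally, process the non-unit dyadic pairs in decreasing order of the product of their spans.
Round the current coefficient down, and add its fractional part to the coefficients of the two pairs obtained by halving one of the arcs.
This preserves the sum.
A pair receives a contribution from at most four others, so every coefficient changes by $O(1)$.
At the end the coefficients of the non-unit pairs are integers, and by the first paragraph so are the others.
\end{proof}

We now build a multiset that can absorb any small error, and whose own imbalance is small enough for Lemma~\ref{lm:weights}.

\begin{lemma}\label{lm:absorb}
Let $D \geq r\log r$.
There is a multiset $\cA$ of $k$-sets such that:
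\begin{enumerate}[(a)]
\item $|\cA|$ is a multiple of $r$, and $|\cA| = O(Dr^2\log^2 r)$;
\item for every integer valued $E \in V$ with $\|E\|_\infty \leq D$, there is a realizable multiset $\cA_E$ of $k$-sets with $|\cA_E| = |\cA|$ and $\gamma(\cA_E) = \gamma(\cA) + E$;
\item $\gamma(\cA)$ is translation invariant, and $\|u(\cA)\|_\infty = O(D\kappa\log^2 r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $\cA$ and $\cA_E$ will be sums of regular families, each with multiplicity at least $4r$.
They are then realizable by Lemmas~\ref{lm:lift} and~\ref{lm:concat}.
By complementation we may assume $k = \kappa \leq r/2$.

There are $O(r\log^2 r)$ translation classes of dyadic pairs.
In each class choose a representative $P$, with arcs $[a,a']$ and $[b,b']$ of spans $\alpha$ and $\beta$.
Name the arcs so that the gap from $b'$ to $a$ is at least as long as the gap from $a'$ to $b$.
Then neither $a$ nor $b$ belongs to $\{a', b', a-\alpha, a-\beta\}$.
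Put $F = \{a,b,a',b',a-\alpha,a-\beta\}$ and choose, independently for each class, a uniformly random $(k-2)$-subset $Z$ of $\Z_r \setminus F$.
There is room for $Z$, because $k=2$ for $r \leq 5$ and $\alpha = \beta = 1$ for $r < 16$.

Let $B = Z \cup \{a,b\}$.
In the family $\cO(B)$, the block $B + \alpha$ contains $a'$ but not $a$, and the block $B + b' - a$ contains $b'$ but not $b$.
The indices $0$, $\alpha$ and $b'-a$ are distinct.
So we may perform either or both of the following \emph{switches}, and the family stays regular:
\begin{itemize}
\item exchange $a$ and $a'$ between $B$ and $B + \alpha$;
\item exchange $b$ and $b'$ between $B$ and $B + b' - a$.
\end{itemize}
Call each of the four resulting states even or odd, according to the number of switches performed.
The sum of $\gamma$ over the even states minus its sum over the odd states is $\omega_P$.
Indeed, the contributions of $B + \alpha$ and $B + b' - a$ cancel, and so do those of the pairs meeting $Z$.

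The same holds for each translate $P+z$, which uses the blocks with indices $z + \{0, \alpha, b'-a\}$.
Such a triple meets at most six others, so we can partition $\Z_r$ into seven sets $X$, within each of which the triples are disjoint.
Choose $J$ such that $2^J = O(D)$ exceeds the bound on the coefficients in Lemma~\ref{lm:lattice} for $\|E\|_\infty \leq D$.
For each $X$ and each $0 \leq j \leq J$, take four copies of $\cO(B)$: two \emph{heavy} ones with multiplicity $4r + 2^j$, and two \emph{light} ones with multiplicity $4r$.
At every $z \in X$, put the four copies into the four different states, by a rule that depends only on $j$.
The heavy copies get the odd states if $j < J$, and the even states if $j = J$.
Let $\cA$ be the sum of all these families over all classes.

The total multiplicity for one class is $O(rJ + 2^J) = O(D)$, which gives (a).
Interchanging the states of the heavy and light copies at one $z$ adds $2^j\omega_{P+z}$ to $\gamma$ if $j < J$, and $-2^J\omega_{P+z}$ if $j = J$.
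So, independently for every dyadic pair, we can add any multiple of its function $\omega$ with an integer coefficient in $[-2^J, 2^J)$.
Now (b) follows from Lemma~\ref{lm:lattice}.

Every $z$ lies in exactly one set $X$.
The contribution of a class to $\gamma(\cA)$ is therefore a linear combination of the functions $\gamma(\cO(Z \cup \{y,y'\}))$, where
\[
(y,y') \in \big(\{a,a'\} \times \{b,b'\}\big) \cup \{(a-\alpha,b), (a-\beta,b)\},
\]
with coefficients that are $O(D)$ and do not depend on $Z$.
In particular $\gamma(\cA)$ is translation invariant.
The bound in (c) is trivial for bounded $r$, so let $r$ be large, and fix $d \neq 0$.
The ordered pairs with difference $d$ in $Z \cup \{y,y'\}$ are of three kinds.
\begin{itemize}
\item The number of such pairs inside $Z$ has mean
\[
(r - O(1))\frac{(k-2)(k-3)}{(r-|F|)(r-|F|-1)} = \frac{k(k-1)}{r-1} + O(k/r).
\]
Its variance is $O(k^2/r)$ by Lemma~\ref{lm:random}(a), since $Z$ is a uniformly random $(k-2)$-subset of $\Z_r$ conditioned on an event of probability $\Omega(1)$.
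\item There are at most four such pairs with exactly one element in $Z$. Their number has mean and variance $O(k/r)$.
\item The rows $y,y'$ give such a pair only if $d = \pm(y'-y)$. Given $d$, $\alpha$ and $\beta$, this leaves $O(1)$ values of $b-a$, so it happens for $O(\log^2 r)$ classes.
\end{itemize}
Thus $u(\cA)(d)/D$ is a sum of independent terms of size $O(k)$, with total mean $O(k\log^2 r)$ and total variance $O(k^2\log^2 r)$.
By Bernstein's inequality and a union bound over $d$, some choice of the sets $Z$ satisfies (c).
\end{proof}

\section{Near triple arrays with any number of rows}\label{sec:exist}

\subsection{Existence}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that an $(r \times c, v)$-near triple array exists whenever $r \geq 3$, $c \leq v \leq rc$ and $v \geq Cr^3\log^5 r$.
\end{theorem}
\begin{proof}
Note that $c \geq v/r \geq Cr^2$.
The case $r = 3$ is covered by~\cite[Theorem~5.10]{GMO}, so let $r \geq 4$.
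Since $1 \leq rc/v \leq r$, we can choose consecutive integers $k,k^*$ between $1$ and $r$, and integers $v_1 \geq v_2 \geq 0$, with
\[
v_1 + v_2 = v, \qquad kv_1 + k^*v_2 = rc.
\]
By Lemma~\ref{lm:concat}, it suffices to find a realizable multiset of $v_1$ sets of size $k$ and $v_2$ sets of size $k^*$ for which $\gamma$ takes at most two consecutive values.
The number of columns is then automatically $c$.

Write $v_2 = rn + \rho$ with $0 \leq \rho < r$, and let $s$ be the least non-negative residue of $v_1$ modulo $r$.
Let $\cS$ consist of $\rho$ intervals of length $k^*$ followed by $s$ intervals of length $k$, laid end to end around $\Z_r$.
As $r$ divides $k^*\rho + ks$, they cover all rows equally often.
If $k \geq 2$, then $\cR := \cS + Q\,\cO(I)$ is realizable by Lemma~\ref{lm:intervals}.

\emph{Case 1: $2 \leq k \leq r-2$.}
Let $L$ be a large constant, let $C$ be large in terms of $L$, and put $m = \lceil Lr\log^3 r\rceil$.
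Write $n = n_1 + \dots + n_m$ with integers $0 \leq n_j \leq n/m + 1$.
Choose $m$ independent uniformly random pairs $(B_j,B_j^*)$ of a $k$-set and a $k^*$-set, one containing the other.
By Lemma~\ref{lm:lift}(b), the multiset
\[
\cM := \sum_{j=1}^m\big(4r\,\cO(B_j) + n_j\cO(B_j^*)\big)
\]
is realizable, and it supplies the remaining $rn$ sets of size $k^*$.
By Lemma~\ref{lm:random}(a) and Bernstein's inequality, we may assume that $\|u(\cM)\|_\infty = O((r + n/m)\sqrt L\,\kappa\log^2 r)$.

Take $\cA$ from Lemma~\ref{lm:absorb} with $D = 3C_1r\log^2 r$, and put $E = Q\,u(I) + u(\cM) + u(\cA)$.
Then
\[
\frac{r\log r}{\kappa}\|E\|_\infty = O\Big(\sqrt L\,r^2\log^5 r + \frac{n}{\sqrt L}\Big).
\]
The number of $k$-sets in $\cR + \cM + \cA$ is $O(Lr^3\log^4 r)$ and is congruent to $v_1$ modulo $r$.
So it equals $v_1 - rW$ for an integer $W \geq v/(3r) \geq 2n/3$.
Choosing first $L$ and then $C$ large enough, we can apply Lemma~\ref{lm:weights} to $E$ and $W$.
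Add the resulting orbits, with their multiplicities, to $\cR + \cM + \cA$, and call the sum $\cB$.
It has the right number of sets of each size.

The function $\gamma(\cB) - \gamma(\cS)$ is translation invariant and lies within $C_1r\log^2 r$ of a constant, while $0 \leq \gamma(\cS) \leq 2r$.
Up to an additive constant, the degree of $\gamma(\cS)$ at a row is $k^* - k$ times the number of intervals of length $k^*$ containing that row.
These intervals were laid end to end, so the degrees of $\gamma(\cS)$ differ by at most one, and hence so do those of $\gamma(\cB)$.

Let $\Gamma$ be the function given by Lemma~\ref{lm:target}.
Then $E' := \Gamma - \gamma(\cB)$ is an integer valued element of $V$.
Its average is zero, and any two of its values differ by at most $2C_1r\log^2 r + 2r + 1 \leq D$, so $\|E'\|_\infty \leq D$.
Replacing $\cA$ by $\cA_{E'}$ turns $\cB$ into a sum of realizable multisets with $\gamma = \Gamma$, as required.

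\emph{Case 2: $\{k,k^*\} = \{r-1,r\}$.}
Complete $\cR$ to the right numbers of sets with copies of $\cO(I)$ and $\cO(\{0,\dots,k^*-1\})$, using Lemma~\ref{lm:lift}(b).
Every row misses $v-c$ symbols and every symbol misses at most one row.
So any two rows share $v - 2(v-c)$ symbols.

\emph{Case 3: $k = r-1$ and $k^* = r-2$.}
The complements of the sets of size $r-2$ form a multigraph on $\Z_r$.
Two rows joined by $\mu$ edges share $v - 2(v-c) + \mu$ symbols, so we need the edge multiplicities to differ by at most one.

By Walecki's theorem, the complete graph on $\Z_r$ decomposes into Hamilton cycles and, if $r$ is even, one perfect matching.
We may assume that one of the cycles is $0,1,\dots,r-1$.
If $r$ is even, split every cycle into two perfect matchings.
List the edges factor by factor, beginning with those of the cycle $0,1,\dots,r-1$, and extend the list periodically in both directions.
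Take the first $\rho$ edges and the $rn$ edges preceding them.
These $v_2$ edges are consecutive in the list, so their multiplicities differ by at most one.

Redefine $\cS$ to consist of the complements of the first $\rho$ edges and of $2r - 2\rho$ singletons, chosen so that every row is missed exactly twice.
These sets are intervals, so Lemma~\ref{lm:intervals} applies.
Also $2r - 2\rho \equiv v_1 \pmod r$, since $r$ divides $v_1 + 2v_2$.
Cutting the other $rn$ edges into segments of length $r$ gives $n$ two-factors, of which at most $r-1$ are different.
Orienting the cycles of a two-factor gives a permutation $\pi$, and Lemma~\ref{lm:lift}(b) applies to the families $B_x = \Z_r \setminus \{x\}$ and $B_x^* = \Z_r \setminus \{x,\pi(x)\}$.
For large $C$, the remaining sets of size $r-1$ form at least $4r^2$ copies of $(B_x)$, which is enough to give $w \geq 4r$ to each of the different two-factors.
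If $n=0$, we use Lemma~\ref{lm:lift}(a) instead.

\emph{Case 4: $k = 1$.}
Put $v' = \lceil rc/2\rceil$, so that $v/2 \leq v' \leq v$.
With $v'$ symbols, all but at most one of them occur twice.
After doubling $C$, Case~1 therefore gives an $(r \times c, v')$-near triple array.
By~\cite[Lemma~5.2]{GMO}, if $c > r$ and such an array exists with $v' \geq rc/2$, then one exists for every number of symbols from $v'$ to $rc$.
\end{proof}

\subsection{Non-existence}

The hypothesis of Theorem~\ref{thm:main} cannot be replaced by $c \geq r(r-1)$.
The next proposition restates a known condition for symmetric configurations of deficiency one.
It is a case of the theorem of Bose and Connor~\cite{BC}; see Gropp~\cite{Gropp}.
We include the short proof.

\begin{proposition}\label{prop:non}
Let $r \geq 3$ and $n = r(r-1) + 2$.
If neither $r$ nor $r-2$ is a square, then there is no $(r \times n, n)$-near triple array.
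\end{proposition}
\begin{proof}
In such an array every symbol occurs $r$ times, and two columns share $r(r-1)/(n-1) < 1$ symbols on average.
So every column shares one symbol with $n-2$ others and is disjoint from exactly one.
The square incidence matrix $M$ of symbols and columns thus satisfies $M^TM = (r-1)\mathrm{Id} + J - P$, where $J$ is the all-ones matrix and $P$ is the adjacency matrix of a perfect matching.
Computing eigenvalues gives
\[
(\det M)^2 = r^2 \cdot r^{n/2}(r-2)^{n/2-1}.
\]
Exactly one of $n/2$ and $n/2-1$ is odd, so $r$ or $r-2$ is a square.
\end{proof}

Conjecture~9.2 of~\cite{GMO} therefore fails for a set of values of $r$ of density one.
The first of these counterexamples is $(5 \times 22, 22)$.

\section{Concluding remarks}\label{sec:concl}

Let $c_0(r)$ be the least integer such that $(r \times c, v)$-near triple arrays exist for all $c \geq c_0(r)$ and $c \leq v \leq rc$.
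It is known that $c_0(3) = 6$ and $c_0(4) = 12$~\cite{GMO,CYZ}.
For $r \geq 4$ there is no $(r \times c, c+2)$-near triple array with $c = r(r-1)-1$ \cite[Theorem~6.4]{GMO}.
Together with Theorem~\ref{thm:main}, this gives
\[
r(r-1) \leq c_0(r) = O(r^3\log^5 r),
\]
and Proposition~\ref{prop:non} shows that the lower bound is almost never attained.

\begin{question}
Is $c_0(r) = r^{2+o(1)}$?
\end{question}

The exponent $3$ cannot be lowered by concatenating only the pieces of Lemma~\ref{lm:lift}(a).
Suppose that every symbol occurs $k = r-2 \geq 2$ times and that $v \geq \binom r2$.
Then each of the $\binom r2$ sets of size $k$ must occur as a block.
A realization of $w\cB$ has $kw$ columns, each meeting $r(k-1)$ others, so $w > r/2$.
Such a concatenation therefore has $\Omega(r^3)$ columns, which makes replication number $r-2$ a natural test case for the question.

Our proof does not give a useful numerical value of $C$, so the first open case remains of interest.

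\begin{question}
What is the value of $c_0(5)$?
\end{question}

\end{document}
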